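\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\sat}{\mathrm{sat}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Depth in a family with a given Hilbert function]
{The depth of an ideal in a family with a given Hilbert function}
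\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH_H$ be the Hilbert scheme of the homogeneous ideals $I$ of
$A=K[x_1,\ldots,x_n]$ for which $A/I$ has Hilbert function $H$.
Murai and Hibi showed that $\depth A/I$ skips no value as $I$ runs through
the whole of $\cH_H$. We prove that it skips no value on any connected closed
subset which is stable under the Borel group, in particular on any irreducible
component and on any $\GL_n$-orbit closure, and we determine the sets of depths
that such subsets can have. There are also no gaps on the components of
Grothendieck's Hilbert scheme, or among the generic initial ideals of one ideal.
Three questions of Hibi and Tsuchiya are answered along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is an infinite field, $A=K[x_1,\ldots,x_n]$ has the standard
grading, and all ideals are homogeneous. By the depth of an ideal $I$ we mean
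$\depth A/I$. Fix the Hilbert function $H$ of the quotient of $A$ by some
nonzero proper ideal, and let $\cH_H$ be the set of all ideals $I$ with
$H_{A/I}=H$. For $Z\subset\cH_H$ put
\[
\cA(Z)=\{\depth A/I : I\in Z\}.
\]
An \emph{interval} is a set of consecutive integers. Murai and Hibi \cite{MH}
proved that $\cA(\cH_H)$ is an interval, and that it begins at $0$ unless it
has only one element.

Their ideal of depth $r$ is obtained from a lexsegment ideal in $n-r$ variables,
which depends only on $H$ and $r$. Thus their theorem does not tell us which
depths occur on a given component of the Hilbert scheme $\cH_H$, or among the
degenerations of a given ideal. The analogous results on the regularity
(\cite{Mu} and \cite{Ci}) also concern all the ideals with a given Hilbert
function at once. As for the degenerations of one ideal, R\"omer and Schmitz
\cite{RS} studied the ideals whose generic initial ideals all have the same
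depth. Hibi and Tsuchiya \cite{HT} constructed, in $3d$ variables, a
Cohen--Macaulay ideal of dimension $d$ with initial ideals of each depth
$0,1,\ldots,d$. They asked whether such an ideal can be Gorenstein, whether it
can be prime, and whether the initial ideals of an arbitrary ideal take all
intermediate values of depth and regularity.

Let $B\subset\GL_n(K)$ be the Borel group, which consists of the automorphisms
$g$ of $A$ with $g(x_j)\in Kx_1+\cdots+Kx_j$ for all $j$. We prove the
following statements, where $K$ is algebraically closed in (i)--(iii).
\begin{itemize}
\item[(i)] If $Z\subset\cH_H$ is connected, closed and $B$-stable, then
$\cA(Z)$ is an interval. Moreover, if $r-1,r\in\cA(Z)$, then some ideal of
depth $r$ in $Z$ degenerates to an ideal of depth $r-1$ in $Z$.
\item[(ii)] On a connected closed $B$-stable subset of Grothendieck's Hilbert
scheme, where the Hilbert function may vary, the depths of the saturated ideals
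form an interval as well.
\item[(iii)] The sets $\cA(Z)$ in (i) with more than one element are exactly
the sets $\{a,a+1,\ldots,b\}$ with $0\le a<b\le n-2$.
\item[(iv)] For any ideal, the depths of its generic initial ideals with
respect to all monomial orders form an interval.
\item[(v)] In characteristic $0$, the depths of the ideals in $\cH_H$ which
contain a regular sequence of prescribed degrees form an interval with explicit
endpoints.
\end{itemize}
Since $\cH_H$ is connected \cite{P}, the absence of gaps in $\cA(\cH_H)$ is the
case $Z=\cH_H$ of (i). But (i) also applies to each irreducible component and
to each $\GL_n$-orbit closure, which need not contain the lexsegment ideal.
(Invariant subsets of Hilbert schemes are studied from another point of view in
\cite{BCR}.) By (iii), the interval need not begin at $0$ in this generality.

Theorems \ref{main} and \ref{step} give (i), while (ii), (iii), (iv) and (v)
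are Theorems \ref{groth}, \ref{sets}, \ref{gin} and \ref{lpp}. Examples
\ref{special} and \ref{sextic} show that (i) fails if $B$ is replaced by the
diagonal torus, or if $Z$ is only locally closed. The questions of Hibi and
Tsuchiya are answered in Corollary \ref{ci} and Example \ref{special}.

\section{Restrictions to linear subspaces}

For $0\le r<n$ let $A_{(r)}=K[x_1,\ldots,x_{n-r}]$, and let
$I_{(r)}\subset A_{(r)}$ be the image of an ideal $I$ under the substitution
$x_{n-r+1}=\cdots=x_n=0$. Write $F(M)$ for the Hilbert series, in the variable
$\lambda$, of a graded module $M$. Inequalities between series are meant
coefficientwise. Let $\Delta^rH$ be the function with generating series
$(1-\lambda)^r\sum_qH(q)\lambda^q$. For a proper ideal $L$ of $A_{(r)}$, one has
$LA\in\cH_H$ if and only if $A_{(r)}/L$ has Hilbert function $\Delta^rH$, and
\[
\depth A/LA=r+\depth A_{(r)}/L .
\]
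In particular $LA$ has depth $r$ if and only if $L$ is not saturated.
By iterating the formula $(1-\lambda)F(M)=F(M/xM)-\lambda F(0:_Mx)$ for a
linear form $x$, one obtains
\begin{equation}\label{upper}
F(A/I)\le \frac{F(A_{(r)}/I_{(r)})}{(1-\lambda)^r},
\end{equation}
with equality if and only if $x_n,\ldots,x_{n-r+1}$ is a regular sequence on
$A/I$.

Call $I$ \emph{$r$-adapted} if $x_n,\ldots,x_{n-r+1}$ is an almost regular
sequence on $A/I$, that is, if $(I_{(i)}:x_{n-i})/I_{(i)}$ has finite length for
$0\le i<r$. If $I$ is $r$-adapted and has depth at least $r$, then this sequence
is regular. Borel-fixed ideals are $r$-adapted for all $r$, in any
characteristic \cite[Proposition 15.24]{Eis}.

Let $B_r$ be the subgroup of $B$ which fixes $x_1,\ldots,x_{n-r}$. Every ideal
$I$ has an $r$-adapted translate under $B_r$. Indeed, since $K$ is infinite, one
can choose successively for $j=n,\ldots,n-r+1$ a linear form
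$\ell_j\in x_j+Kx_1+\cdots+Kx_{j-1}$ outside the nonmaximal associated primes of
$A/(I,\ell_n,\ldots,\ell_{j+1})$, and then take $g\in B_r$ with
$g(\ell_j)=x_j$.

The following counterpart of \eqref{upper} is a standard computation.

\begin{Lemma}\label{lower}
Let $J\ne A$ be $r$-adapted and let $N=A_{(r)}/(J_{(r)})^{\sat}$. Then
$(1-\lambda)^rF(A/J)-F(N)$ is a polynomial. Moreover
\[
F(A/J)\ge \frac{F(N)}{(1-\lambda)^r},
\]
with equality if and only if $\depth A/J>r$.
\end{Lemma}

\begin{proof}
Put $N_i=A_{(i)}/(J_{(i)})^{\sat}$ for $0\le i\le r$. For $i<r$ the variable
$x_{n-i}$ is a nonzerodivisor on $N_i$. With $\mm=(x_1,\ldots,x_n)$, let
\[
W_0=H^0_\mm(A/J),\qquad W_{i+1}=H^0_\mm(N_i/x_{n-i}N_i).
\]
The surjection $A_{(i+1)}/J_{(i+1)}\to N_i/x_{n-i}N_i$ has a kernel of finite
length, so $N_{i+1}=(N_i/x_{n-i}N_i)/W_{i+1}$. Thus
$(1-\lambda)F(N_i)=F(W_{i+1})+F(N_{i+1})$, and therefore
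\[
F(A/J)=\frac{F(N)}{(1-\lambda)^r}+\sum_{i=0}^r\frac{F(W_i)}{(1-\lambda)^i}.
\]
Each $F(W_i)$ is a polynomial with nonnegative coefficients. This gives the
first assertion and the inequality. Equality means $W_0=\cdots=W_r=0$.
If $W_0=\cdots=W_{i-1}=0$, then $x_n,\ldots,x_{n-i+1}$ is regular on $A/J$ and
$W_i=H^0_\mm(A_{(i)}/J_{(i)})$, which vanishes if and only if $\depth A/J>i$.
The last assertion follows by induction on $i$.
\end{proof}

Our ideals of prescribed depth will come from the next proposition, in which
$L$ is not required to be lexsegment, or even monomial.

\begin{Proposition}\label{key}
Let $J\in\cH_H$ be $r$-adapted, and let $L$ be an ideal of $A_{(r)}$ with
$J_{(r)}\subset L$ and $LA\in\cH_H$. Then
\[
\depth A/LA=\max\{r,\depth A/J\}\quad\text{and}\quad \reg A/LA\le\reg A/J .
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{lower}, the quotients of $A_{(r)}$ by $J_{(r)}$ and by $L$ have
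the same Hilbert polynomial. Hence $L/J_{(r)}$ has finite length and
$L^{\sat}=(J_{(r)})^{\sat}$.

Suppose that $\depth A/J\le r$. If $L$ were saturated, then equality would hold
in Lemma \ref{lower}, because $F(A/LA)=F(A/J)$. This is impossible, so
$\depth A/LA=r$. Suppose next that $\depth A/J>r$. Then $x_n,\ldots,x_{n-r+1}$
is regular on $A/J$, and $A_{(r)}/J_{(r)}$ has Hilbert function $\Delta^rH$.
Hence $L=J_{(r)}$ and $\depth A/LA=\depth A/J$.

Since $L/J_{(r)}$ has finite length, each local cohomology module of $A_{(r)}/L$
is a quotient of the corresponding one of $A_{(r)}/J_{(r)}$. Factoring out an
almost regular linear form does not increase the regularity
\cite[Proposition 20.20]{Eis}. Thus
$\reg A/LA=\reg A_{(r)}/L\le\reg A_{(r)}/J_{(r)}\le\reg A/J$.
\end{proof}

\section{Depth and generic initial ideals}

When speaking of generic initial ideals we consider monomial orders $<$ with
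$x_1>\cdots>x_n$; this loses nothing, since the variables can be permuted.
One has $\ini_<(gI)=\gin_<(I)$ for all $g$ in an open subset of $\GL_n(K)$ which
meets $B$, and $\gin_<(I)$ is Borel-fixed \cite[Theorems 15.18 and 15.20]{Eis}.
The depth of an initial ideal of $I$ is at most that of $I$.

Given $0\le r<n$, the \emph{weight} $w(u)$ of a monomial $u$ is its degree in
$x_{n-r+1},\ldots,x_n$. Define a monomial order $<_r$ as follows. Monomials are
compared first by degree; in a given degree the monomial of smaller weight is
the larger one; and the remaining ties are broken by $<$. Partially reverse
lexicographic degenerations of a similar kind are used by Caviglia and
De Stefani \cite{CD}.

\begin{Theorem}\label{gin}
Let $I\in\cH_H$ and $0\le r\le\depth A/I$. For every monomial order $<$ one has
\[
\depth A/\gin_{<_r}(I)=\max\{r,\ \depth A/\gin_<(I)\}.
\]
In particular, the depths of the generic initial ideals of $I$ form an interval
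whose largest element is $\depth A/I$.
\end{Theorem}

\begin{proof}
After a general change of coordinates, the initial ideals of $I$ for $<$ and
$<_r$ are the generic ones, and $x_n,\ldots,x_{n-r+1}$ is regular on $A/I$.
Put $J=\ini_<(I)$ and $L=\ini_<(I_{(r)})$. Then $J$ is $r$-adapted and
$LA\in\cH_H$.

Let $f\in I$ be a form whose image $\bar f$ in $A_{(r)}$ is nonzero. Then
$\ini_{<_r}(f)=\ini_<(\bar f)$. Hence $LA\subset\ini_{<_r}(I)$, and the two
ideals are equal because they have the same Hilbert function. If moreover
$\ini_<(f)\in A_{(r)}$, then $\ini_<(f)=\ini_<(\bar f)$. Hence
$J_{(r)}\subset L$, and Proposition \ref{key} applies.
\end{proof}

So, to obtain all depths, it suffices to find one generic initial ideal of depth
$0$. For this we use a partial elimination ideal in the sense of Green
\cite{Gr}.

\begin{Lemma}\label{elim}
Let $2\le k<n$, and let $I$ be generated by two forms $f$ and $h$ of degree $k$,
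where $f$ is monic of degree $k$ in $x_1$ and $h=\sum_{i=1}^kh_ix_1^{k-i}$ with
$h_i\in K[x_2,\ldots,x_n]$. If $(h_1,\ldots,h_k)$ has height $k$, then
$\depth A/\gin_{\lex}(I)\le n-k-1$.
\end{Lemma}

\begin{proof}
The existence of such generators is an open condition on the pencil $I_k$, so it
is inherited by a general translate of $I$. It is therefore enough to bound the
depth of $J=\ini_{\lex}(I)$.

Let $\qq\subset K[x_2,\ldots,x_n]$ be the ideal formed by the coefficients of
$x_1^{k-1}$ in the elements of $I$ of degree less than $k$ in $x_1$. Put
$h^{(1)}=h$ and $h^{(j+1)}=x_1h^{(j)}-c_jf$, where $c_j$ is the coefficient of
$x_1^{k-1}$ in $h^{(j)}$. Each $h^{(j)}$ lies in $I$ and has degree less than
$k$ in $x_1$, so $c_j\in\qq$. Modulo $(c_1,\ldots,c_j)$ one has
$h^{(j+1)}\equiv x_1^jh$, and hence $c_{j+1}\equiv h_{j+1}$ for $j<k$. Thus
$(h_1,\ldots,h_k)\subset\qq$.

The ideal $J:x_1^{k-1}$ contains $x_1$ and $\ini_{\lex}(\qq)$, and it is proper
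since $I_{k-1}=0$. Hence $A/J$ has an associated prime of height at least $k+1$.
\end{proof}

The hypothesis holds for $f=x_1^k$ and $h_i=x_{i+1}^i$, and therefore for the
ideal of two general forms of degree $k$. Taking $k=n-1$ and applying Theorem
\ref{gin}, we obtain

\begin{Corollary}\label{ci}
Let $d\ge1$, and let $I$ be generated by two general forms of degree $d+1$ in
$d+2$ variables. Then $I$ has an initial ideal of depth $r$ for each
$0\le r\le d$.
\end{Corollary}

Here $A/I$ is a complete intersection of dimension $d$, and for $d\ge2$ it is a
domain by Bertini's theorem. This answers Questions 3.1 and 3.2 of \cite{HT} in
the affirmative. The restriction $d\ge2$ for primes is necessary when $K$ is
algebraically closed, since a prime of dimension $1$ is then generated by linear
forms. The number $d+2$ of variables is the least possible, since a
Cohen--Macaulay ideal of height $1$ is principal.

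Theorem \ref{gin} says that the part of \cite[Question 3.3]{HT} which concerns
the depth has an affirmative answer in generic coordinates. In special
coordinates the answer is negative.

\begin{Example}\label{special}
Let $n=4$, and for $t\in K$ let $I^{(t)}$ be the ideal of maximal minors of
\[
\begin{pmatrix}
x_2&-x_1&0&0\\ x_4&tx_3&-x_2&0\\ 0&0&x_4&-x_3
\end{pmatrix}.
\]
Thus $I^{(t)}=(x_1x_2x_3,\ x_2^2x_3,\ x_3Q,\ x_4Q)$ with $Q=x_1x_4+tx_2x_3$.
The generators have no common factor. By the Hilbert--Burch theorem, all the
$I^{(t)}$ have depth $2$ and the same Hilbert function. Let $I=I^{(1)}$, and let
$<$ be any monomial order. If $x_1x_4>x_2x_3$, then $\ini_<(I)$ contains, and
hence equals, $I^{(0)}$. If $x_2x_3>x_1x_4$, then $\ini_<(I)$ contains
$x_2x_3\mm$ but not $x_2x_3$. So the initial ideals of $I$ have the depths $2$
and $0$, and none has depth $1$.

The orbit of $I$ under the diagonal torus is $\{I^{(t)}:t\ne0\}$, and its limit
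at $t=\infty$ again contains $x_2x_3\mm$ but not $x_2x_3$. The closure $Z$ of
this orbit is thus irreducible and torus-stable, with $\cA(Z)=\{0,2\}$.
\end{Example}

\section{Depth and Hilbert schemes}

In this section $K$ is algebraically closed. By \cite{HS}, the set $\cH_H$ is
the set of closed points of a projective scheme. Each $I\mapsto I_q$ is a
morphism to a Grassmannian, and for large $D$ those with $q\le D$ embed $\cH_H$
in the product of the Grassmannians.

There are only finitely many monomial ideals in $\cH_H$ \cite{Mac}, and
$\ini(I_{(r)})=\ini(I)_{(r)}$ for the reverse lexicographic order. Hence the
rings $A_{(r)}/I_{(r)}$ with $I\in\cH_H$ have only finitely many Hilbert
functions. We take $D$ so large that all ideals in $\cH_H$ are generated in
degrees at most $D$, and that any of these functions which agrees with
$\Delta^rH$ in degrees at most $D$ is equal to $\Delta^rH$.

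Let $U_r$ be the set of those $I\in\cH_H$ for which $x_n,\ldots,x_{n-r+1}$ is
regular on $A/I$. For $t\ne0$ let $\rho(t)\in B_r$ multiply each of
$x_{n-r+1},\ldots,x_n$ by $t$.

\begin{Lemma}\label{open}\
\begin{itemize}
\item[(a)] The set $U_r$ is open in $\cH_H$, and so is the set of ideals of
depth at least $r$.
\item[(b)] If $I\in U_r$, then $\lim_{t\to0}\rho(t)I=I_{(r)}A$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By \eqref{upper} and the choice of $D$, one has $I\in U_r$ if and only if,
for each $q\le D$, the coefficient of $\lambda^q$ on the right of \eqref{upper}
is at most $H(q)$. These coefficients are upper semicontinuous in $I$. The
ideals of depth at least $r$ form the set $\bigcup_{g\in B_r}gU_r$.

(b) The limit exists since $\cH_H$ is projective. It contains
$\lim_{t\to0}\rho(t)f$ for each form $f\in I$, so it contains $I_{(r)}A$. Both
ideals belong to $\cH_H$.
\end{proof}

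\begin{Proposition}\label{irred}
Let $Y\subset\cH_H$ be irreducible, closed and $B_r$-stable, and suppose that
$Y$ contains an ideal of depth at least $r$. Then for every $J\in Y$ there is
$J'\in Y$ with
\[
\depth A/J'=\max\{r,\depth A/J\}\quad\text{and}\quad\reg A/J'\le\reg A/J .
\]
\end{Proposition}

\begin{proof}
Since $Y$ is $B_r$-stable, we may assume that $J$ is $r$-adapted. For the same
reason $Y\cap U_r$ is nonempty, and hence dense in $Y$. Let $\cH'$ be the
Hilbert scheme of the ideals of $A_{(r)}$ whose quotient has Hilbert function
$\Delta^rH$, and consider the closed set
\[
\Gamma=\{(I,L)\in Y\times\cH' : I_{(r)}\subset L,\ LA\in Y\}.
\]
As $\cH'$ is projective, the image of $\Gamma$ in $Y$ is closed. By Lemma
\ref{open}(b) one has $(I,I_{(r)})\in\Gamma$ for all $I\in Y\cap U_r$. So the
image is all of $Y$, and there is $L$ with $(J,L)\in\Gamma$. By Proposition
\ref{key}, the ideal $J'=LA$ has the required properties.
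\end{proof}

We come to the main result.

\begin{Theorem}\label{main}
Let $Z$ be a nonempty connected closed subset of $\cH_H$. If $Z$ is $B_r$-stable
and $\min\cA(Z)\le r\le\max\cA(Z)$, then $r\in\cA(Z)$. In particular, if $Z$ is
$B$-stable, then $\cA(Z)$ is an interval.
\end{Theorem}

\begin{proof}
We may assume that $r>\min\cA(Z)$. The ideals of depth at least $r$ then form a
nonempty proper open subset of $Z$, which cannot be closed. So it is not a union
of irreducible components of $Z$, and some component $Y$ contains both an ideal
of depth at least $r$ and an ideal $J$ of depth less than $r$. Since $B_r$ is
connected, $Y$ is $B_r$-stable. Now apply Proposition \ref{irred}.
\end{proof}

\begin{Corollary}\label{cases}
The set $\cA(Z)$ is an interval if $Z$ is one of the following:
\begin{itemize}
\item[(a)] an irreducible component of $\cH_H$, or the closure of a
$\GL_n(K)$-orbit;
\item[(b)] the set of ideals with regularity at most a given integer in one of
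the sets in {\rm(a)};
\item[(c)] a connected or an irreducible component of
$\{I\in\cH_H:I\supset Q\}$, where $Q$ is Borel-fixed, or where $Q$ has height
$c$ and is generated by forms in $x_1,\ldots,x_c$.
\end{itemize}
\end{Corollary}

\begin{proof}
The sets in (a) are irreducible, closed and $B$-stable. So (a) follows from
Theorem \ref{main}, and (b) from Proposition \ref{irred}. In the first case of
(c) the set $Z$ is $B$-stable. In the second it is $B_r$-stable for $r\le n-c$,
and $\max\cA(Z)\le n-c$.
\end{proof}

Consecutive values in $\cA(Z)$ are in fact linked by a degeneration. The proof
follows the flow of $\rho$, in the spirit of Bia{\l}ynicki-Birula \cite{BB}.

\begin{Theorem}\label{step}
Let $Z\subset\cH_H$ be connected, closed and $B$-stable, and let
$r-1,r\in\cA(Z)$. Then there is $I\in Z$ of depth $r$ such that the closure of
the orbit $B\cdot I$ contains an ideal of depth $r-1$.
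\end{Theorem}

\begin{proof}
As in the proof of Theorem \ref{main}, some irreducible component $Y$ of $Z$
contains ideals of depth at least $r$ and of depth less than $r$. It is
$B$-stable.

Embed $\cH_H$ in a projective space by the Pl\"ucker and Segre embeddings. The
coordinates $p_\alpha$ are indexed by the sets $\alpha$ consisting of
$\dim A_q-H(q)$ monomials of each degree $q\le D$. Let $w(\alpha)$ be the sum of
the weights of these monomials, so that $\rho(t)$ multiplies $p_\alpha$ by
$t^{w(\alpha)}$. With $\pp=(x_{n-r+1},\ldots,x_n)$, put
\[
\mu(I)=\sum_{q\le D}\ \sum_{k\ge1}\dim_K(I\cap\pp^k)_q .
\]
Each summand is upper semicontinuous in $I$. Fix an order of the form $<_r$.
If $p_\alpha(I)\ne0$, then $\alpha$ has at least $\dim_K(I\cap\pp^k)_q$
monomials of degree $q$ and weight at least $k$, with equality when $\alpha$
comes from $\ini_{<_r}(I)$. Hence
\[
\mu(I)=\min\{w(\alpha):p_\alpha(I)\ne0\}=\mu(\ini_{<_r}(I)).
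\]
For $I\in Y$ and general $g\in B$, the ideal $\gin_{<_r}(I)=\ini_{<_r}(gI)$ is a
limit of torus translates of $gI$. It thus belongs to $Y$, and neither its depth
nor its value of $\mu$ exceeds that of $I$. Choose a Borel-fixed ideal $J\in Y$
of depth less than $r$ with $\mu(J)$ as small as possible. Then
\begin{equation}\label{minimal}
I\in Y\ \text{ and }\ \mu(I)<\mu(J)\quad\Longrightarrow\quad\depth A/I\ge r .
\end{equation}

The numbers $\dim_K(I\cap\pp)_q=\dim_KI_q-\dim_K(I_{(r)})_q$ are constant on the
dense open subset $Y\cap U_r$ of $Y$. Since $J\notin U_r$, one of them with
$q\le D$ is strictly larger at $J$. So $\mu<\mu(J)$ on a dense open subset of
$Y$. Take a curve in $Y$ through $J$ which meets this subset, and parametrize a
branch at $J$ by power series $p_\alpha(t)$. The monomial ideal $J$ has a single
nonzero coordinate $p_{\alpha_0}$. We normalize $p_{\alpha_0}(t)=1$, and write
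$v_\alpha\in\{1,2,\ldots,\infty\}$ for the order of $p_\alpha(t)$ when
$\alpha\ne\alpha_0$. By the choice of the curve, there are positive integers
$c,e$ with
\[
\frac ce=\min\Bigl\{\frac{v_\alpha}{w(\alpha_0)-w(\alpha)} :
w(\alpha)<w(\alpha_0)\Bigr\}.
\]
Substitute $t=s^e$ and apply $\rho(s^c)$. We obtain an arc in $Y$ on which
$p_\alpha/p_{\alpha_0}$, for $\alpha\ne\alpha_0$, has order
$ev_\alpha+c(w(\alpha)-w(\alpha_0))$. This order is always nonnegative, it is
positive if $w(\alpha)\ge w(\alpha_0)$, and it is zero for some $\alpha$. Let
$I\in Y$ be the limit of the arc at $s=0$. Then $p_{\alpha_0}(I)\ne0$, the ideal
$I$ has other nonzero coordinates, and all of them have weight less than
$w(\alpha_0)$. Hence $J=\lim_{t\to\infty}\rho(t)I$, and $\depth A/I\ge r$ by
\eqref{minimal}.

Let $u\in J$ be a monomial of degree at most $D$. Since $p_{\alpha_0}(I)\ne0$,
the ideal $I$ contains a form $u+\sum_{u'\notin J}a_{u'}u'$, where
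$a_{u'}=\pm p_\alpha(I)/p_{\alpha_0}(I)$ and $\alpha$ is obtained from
$\alpha_0$ by replacing $u$ with the monomial $u'$. So $a_{u'}=0$ unless
$w(u')<w(u)$. In particular $u\in I$ if $w(u)=0$, and thus $J_{(r)}\subset I$.
Choose $g\in B_r$ with $gI\in U_r$, and put $L=(gI)_{(r)}$. As $g$ fixes
$A_{(r)}$, one has $J_{(r)}\subset L$. Proposition \ref{key} now gives
$\depth A/I=\depth A/LA=r$.

The closure of $B\cdot I$ is irreducible and $B$-stable, and it contains $I$ and
$J$. By Theorem \ref{main} it contains an ideal of depth $r-1$.
\end{proof}

The Hilbert function need not be fixed in Theorem \ref{main}. Let $P$ be the
Hilbert polynomial of a nonempty proper subscheme of $\PP^{n-1}$, let $\Hilb^P$
be the corresponding Grothendieck Hilbert scheme, and let $I_X$ denote the
saturated ideal of $X\in\Hilb^P$.

\begin{Theorem}\label{groth}
Let $Z\subset\Hilb^P$ be connected, closed and $B$-stable, for instance an
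irreducible component. Then $\{\depth A/I_X:X\in Z\}$ is an interval.
\end{Theorem}

\begin{proof}
Let $r\ge1$ be an integer which is not the depth of any $I_X$ with $X\in Z$. It
suffices to show that $W=\{X\in Z:\depth A/I_X>r\}$ is closed and open in $Z$.
By Gotzmann's regularity theorem there is $q_0$ such that $H_{A/I_X}(q)=P(q)$
for all $X\in\Hilb^P$ and all $q\ge q_0$. So the rings $A/I_X$ have finitely
many Hilbert functions $H$. For each of them, $I\mapsto\Proj A/I$ is a proper
$B$-equivariant morphism $\pi_H\colon\cH_H\to\Hilb^P$.

An ideal of depth $r$ is saturated, so $\pi_H^{-1}(Z)$ contains no such ideal.
By Theorem \ref{main}, the ideals of depth greater than $r$ in $\pi_H^{-1}(Z)$
form a union $W_H$ of connected components. Hence $W=\bigcup_H\pi_H(W_H)$ is
closed.

Let $X_0\in W$ and $H=H_{A/I_{X_0}}$. Since $I_{X_0}$ has depth at least $2$,
one has $H(q)=h^0(\mathcal O_{X_0}(q))$ for all $q$. The upper semicontinuity of
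$h^0(\mathcal I_X(q))$ and $h^0(\mathcal O_X(q))$ gives an open neighborhood $V$
of $X_0$ on which
\[
H(q)\le H_{A/I_X}(q)\le h^0(\mathcal O_X(q))\le H(q)\qquad(0\le q\le q_0).
\]
Thus $\pi_H^{-1}(X)=\{I_X\}$ for $X\in V$. The ideals of depth at most $r$ form
a closed subset of $\cH_H$, whose image under $\pi_H$ is closed and misses
$X_0$. Removing this image from $V\cap Z$ leaves a neighborhood of $X_0$ in $Z$
which lies in $W$.
\end{proof}

Next we determine which intervals occur.

\begin{Theorem}\label{sets}
For a nonempty set $S\subset\{0,1,\ldots,n-1\}$ the following are equivalent:
\begin{itemize}
\item[(a)] $S=\cA(Z)$ for some $H$ and some connected closed $B$-stable
$Z\subset\cH_H$;
\item[(b)] $S=\cA(Z)$, where $Z$ is the closure of the $\GL_n(K)$-orbit of an
ideal;
\item[(c)] $S$ is the set of depths of the generic initial ideals of an ideal;
\item[(d)] $|S|=1$, or $S=\{a,a+1,\ldots,b\}$ with $0\le a<b\le n-2$.
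\end{itemize}
\end{Theorem}

\begin{proof}
Clearly (b) implies (a). An ideal of depth $n-1$ is principal, and then so is
every ideal with the same Hilbert function. Hence, by Theorems \ref{main} and
\ref{gin}, each of (a) and (c) implies (d).

We show that (d) implies (b) and (c). For $S=\{a\}$ take
$(x_1,\ldots,x_{n-a})$. Otherwise put $s=n-2-b$ and $k=b-a+1$, and let
\[
I=\Bigl(x_1,\ldots,x_s,\ x_{s+1}^k,\
\sum_{i=1}^kx_{s+1}^{k-i}x_{s+1+i}^{\,i}\Bigr).
\]
This is a complete intersection of depth $b$, generated by forms in the first
$s+1+k=n-a$ variables. Let $Z$ be its orbit closure, which contains all its
generic initial ideals. By Lemma \ref{open}(a) one has $\max\cA(Z)=b$.

Consider the pairs $(I',V)$, where $I'\in Z$ and $V\subset A_1$ is a subspace of
dimension $n-a$, such that
$\dim_K(I'\cap K[V])_q\ge\dim_K(I\cap A_{(a)})_q$ for all $q$. They form a
closed set. Its image in $Z$ is closed and contains the orbit of $I$, so it is
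$Z$. For such a pair, a comparison of Hilbert functions gives
$I'=(I'\cap K[V])A$. Hence $\min\cA(Z)\ge a$.

The group $B$ preserves $(x_1,\ldots,x_s)$ and induces the Borel group of
$K[x_{s+1},\ldots,x_n]$. Lemma \ref{elim}, applied in that ring, shows that
$\gin_{\lex}(I)$ has depth at most $n-s-k-1=a$. By Theorem \ref{gin}, the sets
in (b) and (c) for this ideal are both $\{a,\ldots,b\}$.
\end{proof}

We do not know whether each set in (d) occurs on an irreducible component of
some $\cH_H$. The next example shows that the ideal $J'$ of Proposition
\ref{irred} cannot in general be found near $J$.

\begin{Example}\label{sextic}
Let $K=\mathbb C$, $n=4$ and $H(q)=6q-2$ for $q\ge1$. The smooth connected
curves $C\subset\PP^3$ of degree $6$ and genus $3$ form an irreducible open
subset $T$ of the Hilbert scheme \cite{Ein}. By Riemann--Roch,
$h^0(\mathcal O_C(q))=H(q)$ and $h^1(\mathcal O_C(q))=0$ for $q\ge1$. If $C$
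lies on no quadric, then $H^1(\mathcal I_C(q))=0$ for $q\le2$ and
$\mathcal I_C$ is $3$-regular, so $I_C$ belongs to $\cH_H$ and has depth $2$.
The maximal minors of a general $3\times4$ matrix of linear forms define such a
curve. Let $Y$ be the closure of the set of these ideals $I_C$, and let
$Z=Y\cap\pi_H^{-1}(T)$. Then $Z$ is irreducible, locally closed and
$\GL_4(K)$-stable, and it maps onto $T$.

The set $T$ also contains curves on a quadric, such as those of type $(2,4)$ on
a smooth one. An ideal of $Z$ lying over a curve on a quadric is not saturated,
because $H(2)=10$. Hence $\cA(Z)=\{0,2\}$, although $\cA(Y)=\{0,1,2\}$ by
Theorem \ref{main}.
\end{Example}

\section{Depth and regular sequences}

Let $K$ again be any infinite field. Fix $1\le c\le n$ and
$2\le d_1\le\cdots\le d_c$. For $r\le n-c$ we write $Q$ for the ideal
$(x_1^{d_1},\ldots,x_c^{d_c})$ of $A_{(r)}$. A \emph{lex-plus-powers ideal} is
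the sum of $Q$ and a lexsegment ideal. Its component of degree $q$ is determined
by the dimension of that component. The Clements--Lindstr\"om theorem \cite{CL}
says that every ideal containing $Q$ has the Hilbert function of a
lex-plus-powers ideal. The Eisenbud--Green--Harris conjecture asserts the same
for every ideal containing a regular sequence of degrees $d_1,\ldots,d_c$, in
any number of variables. A proof in characteristic $0$ is given in the preprint
\cite{OAI}, on which statement (v) of the Introduction depends.

Let $\cC$ be either the class of ideals containing $Q$ or, if the conjecture
holds over $K$ for $d_1,\ldots,d_c$, the class of ideals containing a regular
sequence of these degrees. That the lex-plus-powers ideal has the least depth in
$\cC\cap\cH_H$ is known (see \cite{CS}); it also comes out of the proof below.

\begin{Theorem}\label{lpp}
Suppose that $\cC\cap\cH_H\ne\emptyset$, and let $L\in\cH_H$ be the
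lex-plus-powers ideal. Let $x_{n-a}$ be the last variable which divides a
minimal monomial generator of $L$. Let $b$ be the largest $r\le n-c$ such that
$\Delta^rH$ is the Hilbert function of a quotient of $A_{(r)}/Q$. Then
\[
\cA(\cC\cap\cH_H)=\{a,a+1,\ldots,b\}.
\]
\end{Theorem}

\begin{proof}
Let $J\in\cC\cap\cH_H$ and $r\le n-c$. After a change of coordinates, $J$ is
$r$-adapted and $J_{(r)}\in\cC$. For the first class use $B_r$, which fixes $Q$.
For the second use general coordinates, in which $x_n,\ldots,x_{n-r+1}$ is
regular modulo the given regular sequence. Taking $r=\depth A/J$, which is at
most $n-c$, we see that $\depth A/J\le b$.

For each $r\le b$, extension from $A_{(b)}$ shows that $\Delta^rH$ is the
Hilbert function of a quotient of $A_{(r)}/Q$. Let $L^{(r)}\subset A_{(r)}$ be
the corresponding lex-plus-powers ideal. We claim that if $L^{(r)}$ is
saturated, then every $J\in\cC\cap\cH_H$ has depth greater than $r$. In fact,
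choose coordinates for $J$ as above, and let $L'$ be the lex-plus-powers ideal,
possibly the unit ideal, with the Hilbert function of $(J_{(r)})^{\sat}$. By
Lemma \ref{lower}, the ideals $L'$ and $L^{(r)}$ agree in large degrees, so
$L'\subset L^{(r)}$. Therefore
\[
\frac{F(A_{(r)}/(J_{(r)})^{\sat})}{(1-\lambda)^r}\ge
\frac{F(A_{(r)}/L^{(r)})}{(1-\lambda)^r}=F(A/J).
\]
So equality holds in Lemma \ref{lower}, which proves the claim.

Put $m=n-a$. A power of $x_c$ is a minimal generator of $L$, so $m\ge c$. The
ideal $L_{(a)}$ is not saturated. This is clear if $m=c$, since its quotient
then has finite length. If $m>c$, let $u$ be a minimal generator of $L$
divisible by $x_m$. Then $u\notin Q$, so $u$ lies in the lexsegment summand of
$L$, and $x_iu/x_m\in L$ for all $i\le m$. Since $L=L_{(a)}A$, it follows that
$\depth A/L=a$, and in particular $a\le b$.

For $r<a$ one has $L^{(r)}=L_{(r)}$, which is saturated. By the claim, no ideal
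of $\cC\cap\cH_H$ has depth less than $a$. For $a\le r\le b$, the claim applied
to $J=L$ shows that $L^{(r)}$ is not saturated. Hence $L^{(r)}A$ is an ideal of
$\cC\cap\cH_H$ of depth $r$.
\end{proof}

\begin{Example}
Let $n\ge4$ and $Q=(x_1^2,x_2^3)$, and let $H$ be the Hilbert function of
$A/(x_1,x_2)^2$, whose series is $(1+2\lambda)/(1-\lambda)^{n-2}$. Here
$L=(x_1^2,x_1x_2,x_1x_3,x_2^3)$, so that $a=n-3$ and $b=n-2$. Thus
$\cA(\cC\cap\cH_H)=\{n-3,n-2\}$ has two elements and does not contain $0$.
\end{Example}

\end{document}
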